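\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,parskip,enumitem}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introproposition}[introtheorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\angles}[1]{\left\langle#1\right\rangle}

\title{Plank coverings and their width operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To planks with unit normals $v_j$ and widths $w_j$ we attach the operator $S=\sum_j w_j\,v_j\otimes v_j$. Bang's theorem bounds its trace from below when the planks cover a convex body. We bound its operator norm: a covering of any convex body in $\R^d$ of Gaussian measure at least $3/4$, symmetric or not, has $\norm S\ge c/\sqrt{\log d}$. This follows from a dimension-free theorem: the complement of the planks carries a centred probability measure with exponential tails at scale $\norm S$. For isotropic bodies we deduce Bang's affine plank conjecture up to a factor $(\log d)^{3/2}$ when the normals are evenly spread. For planks of equal width with random normals we obtain it with a factor of almost $\sqrt d$ to spare. We do not settle the conjecture for arbitrary normals.
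\end{abstract}

\section{Introduction}

Throughout the paper we consider finitely many planks
$$
P_j=\{x\in\R^d:\ |\angles{v_j,x}-m_j|\le w_j/2\},\qquad j=1,\dots,n,
$$
with $v_j\in\Sp^{d-1}$, $m_j\in\R$ and $w_j>0$. We write $W_K(v)$ for the width of a convex body $K$ in the direction $v$. The following question of Bang \cite{Bang} dates from 1951.

\begin{conjecture}[Affine plank conjecture]\label{affine}
If $P_1,\dots,P_n$ cover a convex body $K\subset\R^d$, then
$$
\sum_{j=1}^n\frac{w_j}{W_K(v_j)}\ge1 .
$$
\end{conjecture}

Ball proved this for symmetric bodies \cite{Ball91}. Without symmetry, the best published lower bound we know of is $2/(1+\sqrt d)$, due to Bakaev and Yehudayoff \cite{BY}. The difficulty is that the standard arguments control the Euclidean length of an uncovered point. They say little about its direction, and a non-symmetric body may be very short in some directions and very long in the opposite ones.

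We shall produce an uncovered point that behaves like a Gaussian vector in all directions at once. The relevant parameter is the \emph{width operator}
$$
S=\sum_{j=1}^n w_j\,v_j\otimes v_j .
$$
Its trace is the total width of the planks. Its operator norm
$$
\norm S=\max_{\theta\in\Sp^{d-1}}\sum_{j=1}^n w_j\angles{v_j,\theta}^2
$$
can be $d$ times smaller.

Let $G$ be a standard Gaussian vector in $\R^d$. For a convex body $K$ with the origin in its interior and gauge $\norm\cdot_K$, put
$$
\ell(K)=\E\norm G_K,\qquad b(K)=\max_{|\theta|=1}\norm\theta_K,\qquad k(K)=\frac{\ell(K)^2}{b(K)^2}.
$$
The number $k(K)$ is the Dvoretzky dimension of $K$. It lies between $1/(2\pi)$ and $d$.

\begin{introtheorem}\label{gauss}
Let $K\subset\R^d$ be a convex body with the origin in its interior. If $P_1,\dots,P_n$ cover $K$, then
$$
\norm S\,\ell(K)\ \ge\ \frac{1}{14\sqrt{\log\big(ed/k(K)\big)}}\ \ge\ \frac1{14\sqrt{\log(18d)}} .
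$$
In particular, if $K$ has standard Gaussian measure at least $3/4$, then
$$
\norm S\ge \frac{1}{28\sqrt{\log (18d)}}.
$$
\end{introtheorem}

Nothing is assumed about the number of planks, their positions or the symmetry of $K$. For a Euclidean ball the theorem gives $\norm S\,\ell(K)\ge1/17$.

Martínez and Ortega-Moreno showed that reflection arrangements are extremal for the strong polarization inequality \cite{MO}. One of these arrangements also shows that our estimates have the right order.

\begin{introproposition}\label{coxeter}
In the $d$-dimensional space $H=\{x\in\R^{d+1}:\sum_i x_i=0\}$, consider the planks $|x_i-x_j|\le1$, $i<j$, around the mirrors of the Coxeter system $A_d$. Their width operator is a multiple of the identity. They cover a centred Euclidean ball $B$ with $\norm S\,\ell(B)<\sqrt6$. They also cover a regular simplex with equality in Conjecture~\ref{affine}.
\end{introproposition}

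Before stating our main theorem we recall how uncovered points have been found so far.

\subsection*{The plank problem}

Tarski asked whether planks covering a convex body must have total width at least the minimal width of the body. Bang's answer \cite{Bang} rests on a lemma: for a suitable choice of signs, the point $\frac12\sum_j\pm w_jv_j$ lies in the interior of none of the planks. By the Cauchy--Schwarz inequality, this point has length at most $\frac12(\norm S\tr S)^{1/2}$.

Ball's proof of the symmetric case first rotates the configuration so that Bang's lemma applies, and then uses a Euclidean estimate. Akopyan and Polyanskii \cite{AP} recently gave a short version of this argument. Nazarov's solution of the coefficient problem \cite{Nazarov} is a nonlinear relative of the same lemma, adapted to $L_p$ norms. We refer to \cite{Verreault} for a survey.

A second approach studies the critical points of $\prod_j\angles{v_j,x}$ on the sphere. By averaging over all of them, Martínez and Ortega-Moreno proved the strong polarization conjecture of Ball and Frenkel \cite{MO}. The weighted form of their inequality \cite{GOP} implies a plank theorem for centred planks in Hilbert space. Here too, the conclusion concerns the Euclidean norm of the point.

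In both approaches the planks dictate the point. For instance, if the $v_j$ form an orthonormal basis, then the numbers $m_j$ can force every sign in Bang's lemma. If instead the signs are free, Banaszczyk's theorem \cite{Banaszczyk} places a signed sum of vectors of length at most $1/5$ in any convex body of Gaussian measure at least $1/2$. That result is closely tied to the existence of signed sums with subgaussian distribution \cite{DGLN}. For centred planks of equal width with orthonormal normals, it already gives the last assertion of Theorem~\ref{gauss} without the logarithm. It gives no information when the normals are linearly dependent.

Our main theorem provides such a distribution for an arbitrary family of planks.

\begin{introtheorem}\label{main}
Let $P_1,\dots,P_n$ be planks in $\R^d$ and put $\sigma=\norm S$. There is a random vector $X$, almost surely outside $P_1\cup\dots\cup P_n$, with the following properties.
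\begin{enumerate}[label=$(\alph*)$]
\item\label{a} $\E X=0$, $\ \E|X|^2\le45\,\sigma\tr S$, and for every $\theta\in\Sp^{d-1}$,
$$
\E\exp\Big(\frac{\angles{X,\theta}}{8\sigma}\Big)\le2 .
$$
\item\label{b} For every $s\ge1$ one can write $X=Y+Z$, where
$$
\E\,\Phi(Y)\le\E\,\Phi\big(\sqrt{16\pi s\sigma}\;S^{1/2}G\big)
$$
for every convex function $\Phi:\R^d\to[0,\infty)$, and
$$
\E[Z\otimes Z]\preceq128\,se^{-s}\sigma S .
$$
\end{enumerate}
\end{introtheorem}

None of the constants depends on $d$ or $n$. The bound on $\E|X|^2$ is, up to a constant, the estimate satisfied by Bang's point. The remaining assertions are the new ones.

Two consequences of \ref{a} are immediate. If the planks cover a polytope with $N$ facets that contains the Euclidean unit ball, then
\begin{equation}\label{polytope}
\norm S\ge\frac1{8\log (2N)} .
\end{equation}
If they cover the ball $\{\norm x_p\le d^{1/p}\}$, where $1\le p<\infty$, then
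\begin{equation}\label{lp}
\norm S\ge\frac1{12p}.
\end{equation}
The planks $|x_i|\le1$ cover this ball and have $\norm S=2$, so \eqref{lp} has the right order for each fixed $p$.

The vector $X$ is the endpoint of a random walk. Whenever the walk is in a plank $P_j$, it moves by $\pm w_jv_j$ with a fair sign. Repairing a violated constraint at random is the idea behind the algorithms of Papadimitriou \cite{Papadimitriou} and of Moser and Tardos \cite{MT}. The local lemma does not apply here, because one step may affect every plank. We use instead a discrete form of Tanaka's formula. It bounds the number of steps caused by $P_j$ by the \emph{square root} of the variance accumulated in the direction $v_j$. That variance is \emph{linear} in the numbers of steps, so the estimate closes.

We finally return to Conjecture~\ref{affine}. Since it is affinely invariant, we may take $K$ to be \emph{isotropic}: the uniform distribution on $K$ has mean zero and identity covariance. Put
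$$
r=\frac{\tr S}{\norm S}\in[1,d],\qquad \overline W=\frac{\sum_jw_jW_K(v_j)}{\sum_jw_j}.
$$
Thus $r$ is the effective number of directions in which the planks point. Below, $c$ and $C$ denote positive absolute constants.

\begin{introtheorem}\label{isotropic}
Let $d\ge2$ and let $K\subset\R^d$ be an isotropic convex body. If $P_1,\dots,P_n$ cover $K$, then
$$
\norm S\ge\frac{c}{(\log d)^{3/2}}\qquad\text{and}\qquad
\sum_{j=1}^n\frac{w_j}{W_K(v_j)}\ge\frac{c\,r}{\overline W\,(\log d)^{3/2}} .
$$
In particular:
\begin{enumerate}[label=$(\roman*)$]
\item\label{i} If $r\ge\alpha d$, the total relative width is at least $c\alpha/(\log d)^{3/2}$.
\item\label{ii} Let $n\ge d$, and let $v_1,\dots,v_n$ be independent and uniform on $\Sp^{d-1}$. With probability at least $1-C/d$, every covering of $K$ by planks of a common width with these normals has total relative width at least $c\sqrt d/(\log d)^{7/2}$.
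\end{enumerate}
\end{introtheorem}

For comparison, an isotropic body contains the Euclidean unit ball, and Bang's lemma applied to that ball gives $\norm S\ge2/\sqrt d$. Theorem~\ref{isotropic} gains a factor of $\sqrt d$, up to logarithms. By Proposition~\ref{coxeter}, part \ref{i} is optimal up to the logarithm. Part \ref{ii} proves the inequality of Conjecture~\ref{affine} for those families once $d$ is large.

These results fall short of Conjecture~\ref{affine} itself, since the second estimate of Theorem~\ref{isotropic} is weak when $r$ is small. We also do not know whether the logarithm in Theorem~\ref{gauss} is necessary.

In Section~\ref{sec:steps} we define the walk and bound the number of its steps. Theorem~\ref{main} is proved in Section~\ref{sec:main}. Sections~\ref{sec:gauss} and~\ref{sec:iso} derive Theorems~\ref{gauss} and~\ref{isotropic}, and Section~\ref{sec:cox} treats the Coxeter example. Three standard lemmas are collected in the Appendix.

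\section{On the number of steps}\label{sec:steps}

Let $\xi_1,\xi_2,\dots$ be independent uniform signs, and set $x_0=0$. Suppose that $x_t$ has been defined. If $x_t$ lies in some plank, let $j_t$ be the least index with $x_t\in P_{j_t}$, and put $y_t=w_{j_t}v_{j_t}$. Otherwise put $j_t=0$ and $y_t=0$. In both cases define
$$
x_{t+1}=x_t+\xi_{t+1}\,y_t .
$$
The vectors $x_t$ and $y_t$ are functions of $\xi_1,\dots,\xi_t$. Hence $(x_t)$ is a martingale. It stops moving as soon as it reaches an uncovered point.

For $T\ge0$, $1\le j\le n$ and $\theta\in\Sp^{d-1}$, put
$$
N_j(T)=\#\{t<T:\ j_t=j\},\qquad L_j(T)=w_jN_j(T),\qquad Q_\theta(T)=\sum_{t<T}\angles{y_t,\theta}^2 .
$$
The quantity we shall estimate is
$$
\mu_T=\max_{1\le j\le n}\E\exp\Big(\frac{L_j(T)}{32\sigma}\Big).
$$
It is at least $1$, and it is finite because $N_j(T)\le T$.

\begin{lemma}\label{variance}
For every $\theta\in\Sp^{d-1}$ and every $T$,
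$$
\E\exp\Big(\frac{Q_\theta(T)}{32\sigma^2}\Big)\le\mu_T .
$$
\end{lemma}

\begin{proof}
Put $p_j=w_j\angles{v_j,\theta}^2/\sigma$. Then $\sum_jp_j=\angles{S\theta,\theta}/\sigma\le1$. Grouping the steps by the plank that caused them gives
$$
\frac{Q_\theta(T)}{32\sigma^2}=\sum_{j=1}^n\frac{N_j(T)\,w_j^2\angles{v_j,\theta}^2}{32\sigma^2}=\sum_{j=1}^np_j\,\frac{L_j(T)}{32\sigma}.
$$
By convexity of the exponential, the expectation in the statement is at most
$$
\sum_jp_j\,\mu_T+\Big(1-\sum_jp_j\Big)\le\mu_T. \qedhere
$$
\end{proof}

The next lemma goes in the opposite direction. It is the only place where the geometry of the planks is used.

\begin{lemma}\label{tanaka}
For every $1\le i\le n$ and every $T$,
$$
\E\exp\Big(\frac{L_i(T)}{32\sigma}\Big)\le2\left(\E\exp\Big(\frac{Q_{v_i}(T)}{32\sigma^2}\Big)\right)^{1/2}.
$$
\end{lemma}

\begin{proof}
Write $g_t=\angles{v_i,x_t}-m_i$ and $\delta_t=\angles{v_i,y_t}$, so that $g_{t+1}=g_t+\xi_{t+1}\delta_t$. Define
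$$
\eta_t=\tfrac12\big(|g_t+\delta_t|-|g_t-\delta_t|\big).
$$
This is a function of $\xi_1,\dots,\xi_t$, and $|\eta_t|\le|\delta_t|$. Since
$$
\tfrac12\big(|g+\delta|+|g-\delta|\big)=\max\{|g|,|\delta|\}
$$
for all real $g$ and $\delta$, we have
\begin{equation}\label{eq:tanaka}
|g_{t+1}|-|g_t|=\big(|\delta_t|-|g_t|\big)_++\xi_{t+1}\eta_t .
\end{equation}
The first term on the right is never negative. If $j_t=i$, then $|\delta_t|=w_i$ and $|g_t|\le w_i/2$, so that term is at least $w_i/2$.

Sum \eqref{eq:tanaka} over $t<T$ and use $|g_T|-|g_0|\le|g_T-g_0|$. This gives
$$
\frac{L_i(T)}2\le\Big|\sum_{t<T}\xi_{t+1}\delta_t\Big|-\sum_{t<T}\xi_{t+1}\eta_t=\max\{M^+,M^-\},
$$
where
$$
M^\pm=\sum_{t<T}\xi_{t+1}(\pm\delta_t-\eta_t).
$$
Therefore
$$
\exp\Big(\frac{L_i(T)}{32\sigma}\Big)\le\exp\Big(\frac{M^+}{16\sigma}\Big)+\exp\Big(\frac{M^-}{16\sigma}\Big).
$$
Apply Lemma~\ref{expo} to each of the two terms, with $c_t=(\pm\delta_t-\eta_t)/(16\sigma)$. The claim follows because
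$$
2\sum_{t<T}c_t^2\le\frac{2\cdot4}{256\,\sigma^2}\sum_{t<T}\delta_t^2=\frac{Q_{v_i}(T)}{32\sigma^2}. \qedhere
$$
\end{proof}

Let $N_j$ and $L_j$ denote the increasing limits of $N_j(T)$ and $L_j(T)$ as $T\to\infty$.

\begin{lemma}\label{steps}
We have $\mu_T\le4$ for all $T$. Consequently, for every $j$,
$$
\E\exp\Big(\frac{L_j}{32\sigma}\Big)\le4\qquad\text{and}\qquad\E L_j\le45\sigma .
$$
Almost surely, the walk reaches an uncovered point after finitely many steps.
\end{lemma}

\begin{proof}
Lemmas~\ref{variance} and~\ref{tanaka} give $\mu_T\le2\sqrt{\mu_T}$. Since $\mu_T$ is finite, $\mu_T\le4$. Monotone convergence yields the exponential bound. Jensen's inequality then gives $\E L_j\le32\sigma\log4\le45\sigma$.

In particular, $N_1+\dots+N_n$ is almost surely finite. This sum is the number of times $t$ at which $x_t$ lies in a plank.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

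Let $X$ be the point at which the walk stops. By Lemma~\ref{steps}, it is almost surely defined and lies in no plank.

We begin with \ref{a}. Martingale increments are orthogonal, so
$$
\E|x_T|^2=\sum_{j=1}^nw_j^2\,\E N_j(T)\le\sum_{j=1}^nw_j\,\E L_j\le45\,\sigma\tr S .
$$
Thus $x_T\to X$ in $L^2$, which proves the first two assertions.

For the third, apply Lemma~\ref{expo} with $c_t=\angles{y_t,\theta}/(8\sigma)$, followed by Lemmas~\ref{variance} and~\ref{steps}. This gives
$$
\E\exp\Big(\frac{\angles{x_T,\theta}}{8\sigma}\Big)\le\left(\E\exp\Big(\frac{Q_\theta(T)}{32\sigma^2}\Big)\right)^{1/2}\le2 .
$$
Fatou's lemma lets us pass to the limit.

To prove \ref{b}, fix $s\ge1$ and put
$$
\tau=32\sigma s,\qquad q_j=\lfloor\tau/w_j\rfloor .
$$
Call a step \emph{early} if it is among the first $q_j$ steps caused by its plank $P_j$, and \emph{late} otherwise. Whether the step from $x_t$ to $x_{t+1}$ is early is decided by $\xi_1,\dots,\xi_t$.

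Let $Y_T$ and $Z_T$ be the sums of the early and of the late steps made before time $T$. Both are martingales, and $x_T=Y_T+Z_T$. Almost surely both are eventually constant. We denote their limits by $Y$ and $Z$.

\emph{The early steps.} Let $\Phi:\R^d\to[0,\infty)$ be convex. For $y\in\R^d$ and a vector $\rho=(\rho_1,\dots,\rho_n)$ of nonnegative integers, define
$$
F(y,\rho)=\E\,\Phi\Big(y+\sum_{j=1}^n\sum_{l=1}^{\rho_j}\xi'_{j,l}\,w_jv_j\Big),
$$
where the $\xi'_{j,l}$ are new independent uniform signs. Jensen's inequality gives $F(y,\rho)\ge\Phi(y)$. Moreover, whenever $\rho_j\ge1$,
$$
F(y,\rho)=\tfrac12F(y+w_jv_j,\rho-e_j)+\tfrac12F(y-w_jv_j,\rho-e_j).
$$
Put $\rho_j(T)=(q_j-N_j(T))_+$. The pair $(Y_T,\rho(T))$ changes only at early steps. The last identity therefore shows that $F(Y_T,\rho(T))$ is a martingale. Hence
$$
\E\,\Phi(Y_T)\le\E F(Y_T,\rho(T))=F(0,q).
$$
The Rademacher sum defining $F(0,q)$ has covariance
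$$
\sum_{j=1}^nq_jw_j^2\,v_j\otimes v_j\preceq\tau S .
$$
By Lemma~\ref{compare} and Fatou's lemma,
$$
\E\,\Phi(Y)\le\E\,\Phi\big(\sqrt{\pi\tau/2}\;S^{1/2}G\big).
$$
Since $\pi\tau/2=16\pi s\sigma$, this is the required estimate.

\emph{The late steps.} Orthogonality of the increments gives
$$
\E[Z_T\otimes Z_T]=\sum_{j=1}^nw_j^2\,\E\big(N_j(T)-q_j\big)_+\;v_j\otimes v_j .
$$
If $N_j>q_j$, then $L_j>\tau$. Therefore
$$
w_j^2\big(N_j(T)-q_j\big)_+\le w_jL_j\mathbf 1_{\{L_j>\tau\}} .
$$
The function $ue^{-u}$ decreases on $[1,\infty)$, so $u\mathbf 1_{\{u>s\}}\le se^{-s}e^u$. Taking $u=L_j/(32\sigma)$ and using Lemma~\ref{steps}, we obtain
$$
\E\big[L_j\mathbf 1_{\{L_j>\tau\}}\big]\le128\,se^{-s}\sigma .
$$
It follows that $\E[Z_T\otimes Z_T]\preceq128\,se^{-s}\sigma S$ for all $T$. Applying Fatou's lemma to $\angles{Z_T,\theta}^2$ for each $\theta$ completes the proof. \qed

\section{Proof of Theorem~\ref{gauss}}\label{sec:gauss}

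Write $\ell$, $b$, $k$ for $\ell(K)$, $b(K)$, $k(K)$, and let $X$ be given by Theorem~\ref{main}. Since the planks cover $K$, we have $\norm X_K>1$ almost surely.

Choose $s=\log(ed/k)$. By Lemma~\ref{gauges},
$$
1\le s\le\log(2\pi ed)\le\log(18d).
$$
Decompose $X=Y+Z$ as in Theorem~\ref{main}\ref{b}. The gauge of $K$ is convex and nonnegative, and $S\preceq\sigma I$. Hence, by Lemma~\ref{compare},
$$
\E\norm Y_K\le\sqrt{16\pi s\sigma}\;\E\norm{S^{1/2}G}_K\le\sqrt{16\pi s}\;\sigma\ell .
$$
For the second term we use $\tr S\le d\sigma$ and $de^{-s}=k/e$:
$$
\E\norm Z_K\le b\,\big(\E|Z|^2\big)^{1/2}\le b\,\big(128\,se^{-s}d\sigma^2\big)^{1/2}=\sqrt{128s/e}\;\sigma\ell .
$$
Gauges are subadditive, and $\sqrt{16\pi}+\sqrt{128/e}<14$. We conclude that
$$
1\le\E\norm X_K\le14\,\sigma\ell\sqrt s .
$$
This is the first assertion. The second follows because $\ell\le2$ for bodies of Gaussian measure at least $3/4$, again by Lemma~\ref{gauges}. \qed

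For a centred Euclidean ball, $k=(\E|G|)^2\ge2d/\pi$. This gives the constant $1/17$ quoted in the introduction.

We also record the proofs of \eqref{polytope} and \eqref{lp}. Let $\theta_1,\dots,\theta_N$ be the outer unit normals of a covered polytope containing the Euclidean unit ball. Almost surely $\angles{X,\theta_l}>1$ for some $l$. Hence
$$
e^{1/(8\sigma)}\le\sum_{l=1}^N\E\, e^{\angles{X,\theta_l}/(8\sigma)}\le2N,
$$
which is \eqref{polytope}.

Next, each coordinate of $X$ satisfies $\E e^{|X_i|/(8\sigma)}\le4$, and $u^p\le(p/e)^pe^u$ for $u\ge0$. If the ball $\{\norm x_p\le d^{1/p}\}$ is covered, then
$$
d\le\E\norm X_p^p\le4d\,(8\sigma p/e)^p .
$$
This implies \eqref{lp}, since $4^{1/p}\cdot8/e<12$.

\section{Proof of Theorem~\ref{isotropic}}\label{sec:iso}

We use three known facts about an isotropic convex body $K\subset\R^d$, $d\ge2$. None of them requires symmetry.
\begin{enumerate}[label=(F\arabic*)]
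\item\label{F1} $\ell(K)\le C\log d$. This is the mean norm estimate of Bizeul and Klartag \cite{BK}.
\item\label{F2} $K$ lies in the centred Euclidean ball of radius $d+1$ \cite{KLS}.
\item\label{F3} The average of $W_K$ over $\Sp^{d-1}$ is at most $C\sqrt d\,(\log d)^2$. This is due to E.~Milman \cite{Milman}; see \cite{Bizeul} for the optimal estimate.
\end{enumerate}

Theorem~\ref{gauss} and \ref{F1} give $\norm S\ge c/(\log d)^{3/2}$. By the Cauchy--Schwarz inequality,
$$
\sum_{j=1}^n\frac{w_j}{W_K(v_j)}\ge\frac{\big(\sum_jw_j\big)^2}{\sum_jw_jW_K(v_j)}=\frac{\tr S}{\overline W}=\frac{r\norm S}{\overline W}.
$$
This proves the two general estimates. By \ref{F2} we have $\overline W\le2(d+1)$, and \ref{i} follows.

For \ref{ii}, observe that when the widths are equal,
$$
r=\frac{n}{\norm{\sum_jv_j\otimes v_j}},\qquad\overline W=\frac1n\sum_{j=1}^nW_K(v_j).
$$
Both quantities depend on the normals only.

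The vectors $\sqrt d\,v_j$ are independent, centred, isotropic and subgaussian with an absolute constant. By the standard bound on the largest singular value \cite[Theorem 4.6.1]{Vershynin}, with probability at least $1-2e^{-d}$,
$$
d\,\Big\lVert\sum_{j=1}^nv_j\otimes v_j\Big\rVert\le\big(\sqrt n+C\sqrt d\big)^2 .
$$
Since $n\ge d$, on this event $r\ge cd$.

By \ref{F2}, the function $W_K$ is $2(d+1)$-Lipschitz. The Poincaré inequality on the sphere bounds its variance by $4(d+1)^2/(d-1)\le18d$. Hence $\overline W$ has variance at most $18$. By Chebyshev's inequality and \ref{F3}, with probability at least $1-18/d$,
$$
\overline W\le C\sqrt d\,(\log d)^2+\sqrt d .
$$
On the intersection of the two events, the general estimate gives \ref{ii}, whatever the common width and the positions of the planks. \qed

\section{Proof of Proposition~\ref{coxeter}}\label{sec:cox}

Put $N=d+1$. The plank $|x_i-x_j|\le1$ has unit normal $(e_i-e_j)/\sqrt2$ and width $\sqrt2$. On $H$ we have
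$$
\sum_{i<j}(e_i-e_j)\otimes(e_i-e_j)=NI,
$$
so $S=(N/\sqrt2)\,I$.

Let $x\in H$ be uncovered. After permuting its coordinates, we may assume that $x_j-x_i>j-i$ whenever $i<j$. Then
$$
N|x|^2=\sum_{i<j}(x_i-x_j)^2>\sum_{i<j}(j-i)^2=\frac{N^2(N^2-1)}{12}.
$$
Thus the planks cover the centred ball $B$ of radius $R=\sqrt{N(N^2-1)/12}$. For this ball,
$$
\norm S\,\ell(B)\le\frac N{\sqrt2}\cdot\frac{\sqrt d}R=\sqrt{\frac{6N}{N+1}}<\sqrt6 .
$$

For the same point $x$ we also have
$$
0=\sum_{j=1}^Nx_j>Nx_1+\frac{N(N-1)}2,
$$
so $x_1<-d/2$. The planks therefore cover the regular simplex
$$
\Delta=\{x\in H:\ x_i\ge-d/2\ \text{ for all }i\}.
$$
On $\Delta$, the function $x_i-x_j$ ranges over $[-Nd/2,Nd/2]$. Each plank thus has relative width $2/(Nd)$. There are $Nd/2$ planks, so the total relative width is exactly $1$. \qed

A regular simplex becomes isotropic after a dilation, and this covering has $r=d$. This justifies the claim of optimality made after Theorem~\ref{isotropic}.

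\section{Appendix}

For completeness we prove the three standard facts used above.

\begin{lemma}\label{expo}
Let $\xi_1,\xi_2,\dots$ be independent uniform signs, and let $c_t$ be a real function of $\xi_1,\dots,\xi_t$. Then
$$
\E\exp\Big(\sum_{t<T}\xi_{t+1}c_t\Big)\le\left(\E\exp\Big(2\sum_{t<T}c_t^2\Big)\right)^{1/2}.
$$
\end{lemma}

\begin{proof}
Put $M=\sum_{t<T}\xi_{t+1}c_t$ and $V=\sum_{t<T}c_t^2$. Since $\cosh(2c)\le e^{2c^2}$, successive conditioning gives $\E e^{2M-2V}\le1$. Now apply the Cauchy--Schwarz inequality to $e^M=e^{M-V}e^V$.
\end{proof}

\begin{lemma}\label{compare}
Let $\Phi:\R^d\to[0,\infty)$ be convex. If $0\preceq A\preceq B$, then
$$
\E\,\Phi(A^{1/2}G)\le\E\,\Phi(B^{1/2}G).
$$
If $u_1,\dots,u_q\in\R^d$ satisfy $\sum_lu_l\otimes u_l\preceq B$, and the $\xi_l$ are independent uniform signs, then
$$
\E\,\Phi\Big(\sum_l\xi_lu_l\Big)\le\E\,\Phi\big(\sqrt{\pi/2}\;B^{1/2}G\big).
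$$
\end{lemma}

\begin{proof}
The vector $B^{1/2}G$ has the law of $A^{1/2}G$ plus an independent centred Gaussian vector. The first claim is therefore Jensen's inequality.

For the second, let $\gamma_l$ be independent standard Gaussian variables and take $\xi_l=\operatorname{sign}\gamma_l$. Given the signs, the conditional expectation of $\sqrt{\pi/2}\sum_l\gamma_lu_l$ is $\sum_l\xi_lu_l$. Apply Jensen's inequality and then the first claim.
\end{proof}

\begin{lemma}\label{gauges}
Every convex body $K\subset\R^d$ with the origin in its interior satisfies $1/(2\pi)\le k(K)\le d$. If $K$ has Gaussian measure at least $3/4$, then $\ell(K)\le2$.
\end{lemma}

\begin{proof}
Write $b=b(K)$, and let $\gamma$ be a standard Gaussian variable. From $\norm x_K\le b|x|$ we get $\ell(K)\le b\sqrt d$.

At a boundary point of $K$ nearest to the origin, there is a supporting hyperplane at distance $1/b$ from the origin. If $\theta$ is its outer unit normal, then $\norm x_K\ge b\angles{x,\theta}_+$. Hence $\ell(K)\ge b\,\E\gamma_+=b/\sqrt{2\pi}$.

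Now suppose that $K$ has measure at least $3/4$. It lies in the half-space $\{\angles{x,\theta}\le1/b\}$, and $\mathbb P(\gamma\le2/3)<3/4$. This forces $b\le3/2$. The gauge is $b$-Lipschitz and has median at most $1$. By the Gaussian isoperimetric inequality,
$$
\mathbb P\big(\norm G_K>1+bu\big)\le\mathbb P(\gamma>u)\qquad\text{for all }u\ge0 .
$$
Integrating in $u$ gives $\ell(K)\le1+b/\sqrt{2\pi}\le2$.
\end{proof}

\end{document}
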